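\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}

\title{Fractional statistics and the limits of anyon superradiance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study superradiance of anyons from rotating $(2+1)$-dimensional black holes, keeping the nonlinear dynamics of the Maxwell--Chern--Simons field that gives them their statistics. Consider a partial wave with initial effective azimuthal number $\nu_0$ and statistics parameter $\alpha$. We prove that it can extract $N$ quanta of mean energy $\bar\omega>0$ if and only if $\bar\omega<(\nu_0-\alpha N/2)\Omega_H$. When the anyon spin is parallel to the rotation, the extracted energy has the least upper bound $\Omega_H\nu_0^2/2\alpha$, whatever the amplitude and duration of the wave. For the opposite spin there is no bound, and even the wave with $\nu_0=0$ is superradiant. The known agreement with a neutral scalar field is therefore confined to the test-field limit. The results hold for BTZ and acoustic black holes.
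\end{abstract}

\maketitle

\section{Introduction}

A rotating black hole holds part of its mass as rotational energy, and this part can be removed. Particles remove it through the Penrose process \cite{Penrose}. Bosonic waves remove it through superradiance, which occurs when the frequency $\omega$ and azimuthal number $m$ satisfy $0<\omega<m\Omega_H$, with $\Omega_H$ the angular velocity of the horizon \cite{Zeldovich,Bekenstein}. Dirac waves are not amplified \cite{Martellini}. The effect is thus sensitive to statistics, and it is natural to ask what becomes of it for anyons, the particles of two spatial dimensions that interpolate between bosons and fermions \cite{Leinaas,Wilczek,Bartolomei}.

For the Ba\~nados--Teitelboim--Zanelli (BTZ) black hole \cite{BTZ}, Dappiaggi, Ferreira and Herdeiro found superradiant modes of a neutral scalar with Robin boundary conditions \cite{DFH}. Konewko and Winstanley obtained the same flux condition for a charged scalar on the charged black hole, and gave numerical evidence for modes that satisfy it \cite{KW}. Cheriyodathillathu, Das and Basak posed the question for anyons, using an Abelian Higgs model with a Chern--Simons term \cite{CDB}. They recovered the neutral condition for BTZ, and a condition with a shifted $m$ for an acoustic black hole. In that calculation the scalar potential is switched off and the gauge field is prescribed, so the Chern--Simons coefficient does not enter the result.

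In this paper the gauge field is dynamical, and the scalar potential and the amplitude are arbitrary. We find a superradiance condition that contains the statistics parameter, prove that it is both necessary and sufficient, and determine the largest energy that a partial wave can extract. To our knowledge these results are new. The treatment is classical, so it describes the quantum theory when many quanta are involved.

Section \ref{sec:anyons} introduces the model, and Section \ref{sec:test} reviews the test-field condition. We derive the condition for anyons in Section \ref{sec:main} and prove its sufficiency in Section \ref{sec:exist}. Section \ref{sec:max} gives the maximal energy, together with bounds that allow for several partial waves or for gravitational backreaction. Section \ref{sec:exp} treats acoustic black holes, and Section \ref{sec:conc} concludes.

\section{Anyons}
\label{sec:anyons}

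The exchange of two identical anyons multiplies their wave function by $e^{i\pi\alpha}$. In field theory this phase is produced by a Chern--Simons term, which attaches magnetic flux to every charge. With signature $(-++)$ and $\hbar=c=1$, we take
\begin{equation}
L=-\overline{D_a\Phi}\,D^a\Phi-V(|\Phi|^2)-\frac{\lambda}{4}F_{ab}F^{ab}
+\frac{1}{4\pi\alpha}\epsilon^{abc}A_a\partial_bA_c ,
\label{lag}
\end{equation}
where $D_a=\nabla_a-iA_a$, $\alpha\neq0$, $\lambda\ge0$, and $V$ is any smooth function with $V(0)=0$. After rescaling the fields, the model of Ref.~\cite{CDB} is the case of quartic $V$, with $\lambda=1/q^2$ and $|\alpha|=q^2/2\pi|\mu|$. Here $q$ is the charge and $\mu$ the topological mass. Pure Chern--Simons theory is $\lambda=0$. The field equations are
\begin{equation}
D^aD_a\Phi=V'\Phi,\qquad
\lambda\nabla_bF^{ab}-\frac{\epsilon^{abc}F_{bc}}{4\pi\alpha}=j^a\equiv2\Imm(\bar\Phi D^a\Phi).
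\label{eom}
\end{equation}
The Chern--Simons term does not depend on the metric, so the conserved stress tensor is
\begin{equation}
T_{ab}=2\Ree(\overline{D_a\Phi}D_b\Phi)+\lambda F_{ac}F_b{}^c
-g_{ab}\Big(\overline{D_c\Phi}D^c\Phi+V+\frac\lambda4F_{cd}F^{cd}\Big).
\end{equation}

Take coordinates $(v,r,\varphi)$ in which the metric is independent of $\varphi$, and set $\rho=\sqrt{-g}$ and $\epsilon^{vr\varphi}=1/\rho$. By a partial wave we mean a solution of the form
\begin{equation}
\Phi=\frac{u(v,r)}{\sqrt\rho}\,e^{im\varphi},\qquad A_a=A_a(v,r).
\end{equation}
This ansatz is consistent with the nonlinear equations, and it leaves the time dependence free. Define
\begin{equation}
\nu=m-A_\varphi,\qquad E=F^{vr},\qquad \mathcal E=2\pi\lambda\rho E,\qquad Q=\frac{\nu}{\alpha}+\mathcal E .
\end{equation}
Thus $\nu$ is the effective azimuthal number, $D_\varphi\Phi=i\nu\Phi$, and $\mathcal E$ is the electric flux through a circle. Since $F_{\varphi a}=\partial_a\nu$, the $v$ and $r$ components of the gauge equation read
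\begin{equation}
\partial_rQ=2\pi\rho j^v,\qquad \partial_vQ=-2\pi\rho j^r .
\label{gauss}
\end{equation}
Up to a constant, $Q$ is the number of particles minus antiparticles inside the circle.

For $a=v,r$ we have $T^a{}_\varphi=\nu j^a+\lambda F^{ac}\partial_c\nu$. Equation (\ref{gauss}) then gives
\begin{equation}
2\pi\rho T^v{}_\varphi=\partial_r\mathcal J,\qquad
2\pi\rho T^r{}_\varphi=-\partial_v\mathcal J,\qquad
\mathcal J=\frac{\nu^2}{2\alpha}+\nu\mathcal E=\frac\alpha2\,(Q^2-\mathcal E^2).
\label{angmom}
\end{equation}
That the angular momentum is such a boundary term is well known for Chern--Simons vortices \cite{PaulKhare,JLW}. The quadratic term is also familiar for BTZ black holes with a gauge holonomy \cite{Kraus,MSS}. A lump of $N$ quanta around a core with $\nu=\mathcal E=0$ has total angular momentum $\alpha N^2/2$, which corresponds to spin $\alpha/2$ for one quantum. We orient $\varphi$ along the rotation of the hole, so $\alpha>0$ means that this spin is parallel to the rotation.

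\section{Superradiance of a test scalar field}
\label{sec:test}

In ingoing Eddington--Finkelstein coordinates, the black holes that we consider have the metric
\begin{equation}
ds^2=-f(r)\,dv^2+2\,dv\,dr+\rho(r)^2\big(d\varphi-\Omega(r)\,dv\big)^2 .
\label{metric}
\end{equation}
The nonzero inverse components are $g^{vr}=1$, $g^{rr}=f$, $g^{r\varphi}=\Omega$ and $g^{\varphi\varphi}=\rho^{-2}$. All functions are smooth, $\rho>0$, and $f>0$ for $r>r_h$. At the horizon we assume
\begin{equation}
f(r_h)=0,\qquad f'(r_h)=2\kappa>0,\qquad \Omega_H=\Omega(r_h)>0 .
\end{equation}
The nonextremal BTZ black hole has
\begin{equation}
f=\frac{(r^2-r_+^2)(r^2-r_-^2)}{l^2r^2},\qquad \rho=r,\qquad \Omega=\frac{r_+r_-}{l\,r^2},\qquad r_h=r_+ .
\end{equation}
The charged rotating metric \cite{MTZ} used in Refs.~\cite{KW,CDB} also takes the form (\ref{metric}) after a change of radial coordinate.

The horizon is generated by $\chi=\partial_v+\Omega_H\partial_\varphi$, which equals $\nabla r$ there. With $\rho_h=\rho(r_h)$, the energy entering the hole per unit $v$ is
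\begin{equation}
\mathcal F_E=2\pi\rho_h\,T_{ab}\chi^a(\partial_v)^b .
\label{fluxdef}
\end{equation}
Suppose that the gauge field is prescribed and that $D_v\Phi=-i\omega\Phi$ on the horizon. Then $\chi^aD_a\Phi=-i(\omega-\nu\Omega_H)\Phi$, and the scalar field contributes
\begin{equation}
\mathcal F_E=4\pi|u|^2\big[\Ree\omega\,(\Ree\omega-\nu\Omega_H)+(\Imm\omega)^2\big].
\label{testflux}
\end{equation}
For $\nu=m$, negativity of this expression is the condition of Refs.~\cite{DFH,KW,CDB}. For real $\omega$ and $\nu>0$ it becomes $0<\omega<\nu\Omega_H$. Since $\nu$ is constant, a test field can go on extracting energy indefinitely.

\section{Superradiance of anyons from the BTZ black hole}
\label{sec:main}

For anyons $\nu$ is not constant, because by Eq.~(\ref{gauss}) every emitted quantum changes the flux of the hole. We now take this into account for any fixed metric of the form (\ref{metric}). Put $w=A_v-\Omega\nu$ and choose the gauge
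\begin{equation}
A_r=0,\qquad w(v,r_h)=0 .
\label{gauge}
\end{equation}
On the horizon, $\chi^aD_a$ then acts on $u$ as $\partial_v$, and
\begin{equation}
\partial_vQ=-4\pi\Imm(\bar u\,\partial_vu),\qquad
T_{ab}\chi^a\chi^b=\frac{2}{\rho_h}|\partial_vu|^2+\frac{\lambda}{\rho_h^2}(\partial_v\nu)^2 .
\label{onH}
\end{equation}
Inserting $\partial_v=\chi-\Omega_H\partial_\varphi$ in Eq.~(\ref{fluxdef}) and using Eq.~(\ref{angmom}), we obtain the exact flux
\begin{equation}
\mathcal F_E=\Omega_H\,\partial_v\mathcal J+4\pi|\partial_vu|^2+\frac{2\pi\lambda}{\rho_h}(\partial_v\nu)^2 .
\label{flux}
\end{equation}
As in Bekenstein's argument \cite{Bekenstein}, the last two terms are the irreversible part. What is special to anyons is that the first term is the derivative of a quadratic function.

Consider an interval $0\le v\le v_1$ on which $u$ is not identically zero on the horizon, and define there
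\begin{equation}
W=-\int_0^{v_1}\mathcal F_E\,dv,\qquad
N=4\pi\int_0^{v_1}\Imm(\bar u\,\partial_vu)\,dv,\qquad
S=4\pi\int_0^{v_1}|u|^2dv .
\end{equation}
Here $W$ is the extracted energy and $N$ is the net number of extracted quanta. We call $S$ the exposure of the horizon to the wave. Subscripts $0$ and $1$ will denote initial and final horizon values, so that $Q_1=Q_0-N$. Integrating Eq.~(\ref{flux}) and completing the square in $\partial_vu$ gives
\begin{equation}
W=\Omega_H\Big[(\nu_0+\alpha\mathcal E_0)N-\frac{\alpha N^2}{2}+\frac\alpha2(\mathcal E_1^2-\mathcal E_0^2)\Big]-\frac{N^2}{S}-\Delta ,
\label{balance}
\end{equation}
where
\begin{equation}
\Delta=\int_0^{v_1}\Big[4\pi\Big|\partial_vu-\frac{iN}{S}u\Big|^2+\frac{2\pi\lambda}{\rho_h}(\partial_v\nu)^2\Big]dv\ \ge 0 .
\label{Delta}
\end{equation}
This identity holds for every smooth partial wave, independently of $V$ and of the boundary conditions at infinity.

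We call the solution a \emph{process} if $u=0$ on the horizon at $v=0$, and $\mathcal E_0=\mathcal E_1=0$. The second requirement says that the horizon carries no electric field before or after the event, and it is automatic when $\lambda=0$. A process has $\Delta>0$, since $\partial_vu=iNu/S$ together with $u=0$ at $v=0$ would force $u\equiv0$ on the horizon. Every process therefore satisfies
\begin{equation}
W<\Omega_H\Big(\nu_0N-\frac{\alpha N^2}{2}\Big)-\frac{N^2}{S}.
\label{main}
\end{equation}

\section{Existence of the superradiant solutions}
\label{sec:exist}

An inequality on the horizon does not show that an incident wave can extract the energy, or that the energy gets away from the hole. In this section we show that every triple $(W,N,S)$ with $S>0$ that obeys Eq.~(\ref{main}) is realized by a wave sent in from an arbitrary finite radius $R>r_h$.

We prescribe the field on the horizon and integrate outwards. Exchanging the roles of space and time in this way is a standard device in control theory \cite{Li,SZ}, and prescribed horizon data are also used in characteristic gluing \cite{KU}. The difficulty here is that $\nu$ changes by a finite amount over a very long time, so the estimates must be uniform in the duration.

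Let $u_H(v)$ be smooth and supported in $[0,v_1]$, and let
\begin{equation}
\nu_H(v)=\nu_0-4\pi\alpha\int_0^v\Imm(\bar u_Hu_H')\,dv' .
\label{nuH}
\end{equation}
Suppose that $|u_H|+|u_H'|\le\delta\le1$ and $|\nu_H|\le\nu_*$. We first show that for small $\delta$ there is a smooth solution on $r_h\le r\le R$ with $u=u_H$, $\nu=\nu_H$ and $\mathcal E=0$ on the horizon. Throughout the argument, $C$, $C_1$ and $C_2$ denote constants that may depend on $R$, $\nu_*$, the metric and the couplings, but not on $v_1$ or $\delta$.

In the gauge (\ref{gauge}) we have $\partial_rw=E-\Omega'\nu$. With $p=\partial_ru$ and $\mathcal Lp=2\partial_vp+\partial_r(fp)$, the scalar equation is
\begin{equation}
\mathcal Lp=2iwp+(U+i\partial_rw)u,\qquad
U=\frac{\nu^2}{\rho^2}+V'\Big(\frac{|u|^2}{\rho}\Big)+\frac{\big(f(\rho^{1/2})'\big)'}{\rho^{1/2}} .
\label{peq}
\end{equation}
The $v$ component of the gauge equation is $\partial_rQ=4\pi\Imm(\bar up)$. The $\varphi$ component, minus $\Omega$ times the $v$ component, is
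\begin{equation}
\lambda\Big[\partial_v\frac{\partial_r\nu}{\rho}+\partial_r\frac{\partial_v\nu+f\partial_r\nu}{\rho}+\rho\,\Omega'E\Big]+\frac{E}{2\pi\alpha}=\frac{2\nu|u|^2}{\rho^2}.
\label{phieq}
\end{equation}

We express the fields through radial integrals from the horizon,
\begin{equation}
u=u_H+\int_{r_h}^rp\,dr',\qquad
n=4\pi\int_{r_h}^r\Imm(\bar up)\,dr',\qquad
w=\int_{r_h}^r(E-\Omega'\nu)\,dr' .
\label{ints}
\end{equation}
If $\lambda=0$, the only unknown is $Z=p$, and we set
\begin{equation}
\nu=\nu_H+\alpha n,\qquad E=\frac{4\pi\alpha\nu|u|^2}{\rho^2},
\end{equation}
which solves Eq.~(\ref{phieq}). If $\lambda>0$, the unknown is $Z=(p,z)$, and we set
\begin{equation}
y=\int_{r_h}^rz\,dr',\qquad \nu=\nu_H+\sqrt\rho\,y,\qquad E=\frac{n-\sqrt\rho\,y/\alpha}{2\pi\lambda\rho}.
\end{equation}
Equation (\ref{phieq}) then becomes
\begin{equation}
\mathcal Lz=\sqrt\rho\,\Big[\big(f(\rho^{-1/2})'\big)'y+\frac{\rho'\nu_H'}{\rho^2}-\Big(\rho\,\Omega'+\frac{1}{2\pi\alpha\lambda}\Big)E+\frac{2\nu|u|^2}{\lambda\rho^2}\Big].
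\label{zeq}
\end{equation}
In both cases $Q=\nu_H/\alpha+n$, so the $v$ component holds by construction.

We are left with a system $\mathcal LZ=\mathcal G[Z]$, whose right side is given by Eqs.~(\ref{peq}) and (\ref{zeq}). Put $x=r-r_h$, and note that $|w|\le Cx$ when $|Z|\le1$. Apart from the term $2iwp$, the unknown enters $\mathcal G$ only through radial integrals. For $|Z|,|\tilde Z|\le1$ it follows that
\begin{equation}
\big|\mathcal G[Z]-\mathcal G[\tilde Z]\big|\le C\Big(\int_{r_h}^r|Z-\tilde Z|\,dr'+x\,|Z-\tilde Z|\Big).
\label{lip}
\end{equation}
Moreover, $\mathcal G[0]$ is supported in $0\le v\le v_1$ and is bounded by $C\delta$.

Let $r_\tau$ solve $dr_\tau/d\tau=-f(r_\tau)/2$ with initial value $r$, and put $x_\tau=r_\tau-r_h$. The curve $(v-\tau,r_\tau)$ is an outgoing ray traced into the past. For $Z$ vanishing at $v\le0$, integration along it turns the system into
\begin{equation}
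Z=\mathcal TZ\equiv\frac12\int_0^vK\,\mathcal G[Z](v-\tau,r_\tau)\,d\tau,\qquad
K=\exp\Big(-\frac12\int_0^\tau f'(r_{\tau'})\,d\tau'\Big).
\label{fix}
\end{equation}
On $[r_h,R]$ we have $f\ge2\gamma x$ for some $\gamma>0$. Hence $-dx_\tau/d\tau\ge\gamma x_\tau$, and $x_\tau$ decays exponentially. Since $|f'(r_\tau)-2\kappa|\le Cx_\tau$, this gives $K\le Ce^{-\kappa\tau}$.

On continuous functions that vanish for $v\le0$ we use the norm
\begin{equation}
\|Z\|=\sup_{v,r}\ e^{-\beta x}\,e^{\frac\kappa2\max(v-v_1,\,0)}\,|Z(v,r)| .
\end{equation}
The time weight changes by at most a factor $e^{\kappa\tau/2}$ between $v-\tau$ and $v$, and each radial integral gains a factor $1/\beta$. Equation (\ref{lip}) therefore implies
\begin{equation}
\|\mathcal TZ-\mathcal T\tilde Z\|\le C\|Z-\tilde Z\|\sup_x\int_0^\infty e^{-\kappa\tau/2}e^{-\beta(x-x_\tau)}\Big(\frac1\beta+x_\tau\Big)d\tau
\le\frac{C_1}{\beta}\|Z-\tilde Z\| .
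\label{contr}
\end{equation}
In the last step, the term with $1/\beta$ is at most $2/\kappa\beta$. The term with $x_\tau$ is at most $1/\gamma\beta$, because $x_\tau\,d\tau\le-dx_\tau/\gamma$. Similarly $\|\mathcal T0\|\le C_2\delta$. Neither $C_1$ nor $C_2$ depends on $\beta$.

Choose $\beta=2C_1$, and then $\delta$ so small that $2C_2\delta\,e^{\beta(R-r_h)}\le1$. On the ball $\|Z\|\le2C_2\delta$ we have $|Z|\le1$, and $\mathcal T$ is a contraction of this ball into itself. It has a fixed point, and the threshold for $\delta$ does not depend on $v_1$.

The fixed point is smooth. Indeed, the iterates $\mathcal T^i0$ are smooth and uniformly bounded. Suppose that their derivatives of order less than $k$ are uniformly bounded on a finite interval of $v$. Let $M_i(v)$ be the supremum over $r$ of the derivatives of order $k$ of the $i$th iterate. Differentiating Eq.~(\ref{fix}) gives $M_{i+1}(v)\le c_k\int_0^v(1+M_i)\,dv'$ on that interval, so $M_i\le e^{c_kv}-1$. By induction on $k$ and the Arzel\`a--Ascoli theorem, the limit is smooth.

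It remains to check the second of Eqs.~(\ref{gauss}). The scalar equation implies $\nabla_aj^a=0$, so $\partial_vQ+2\pi\rho j^r$ is independent of $r$. It vanishes on the horizon by Eq.~(\ref{nuH}), and hence everywhere. Thus $\Phi$, $A_\varphi=m-\nu$ and $A_v=w+\Omega\nu$ solve all of Eqs.~(\ref{eom}), and $\Phi=0$, $F_{ab}=0$ for $v\le0$.

The energy per unit $r$ on a slice of constant $v$ is
\begin{equation}
-2\pi\rho T^v{}_v=2\pi\rho\Big[f|\partial_r\Phi|^2+\frac{\nu^2}{\rho^2}|\Phi|^2+V+\frac\lambda2\Big(E^2+\frac{f(\partial_r\nu)^2}{\rho^2}\Big)\Big]+\Omega\,\partial_r\mathcal J .
\end{equation}
It vanishes at $v=0$. It contains no $v$ derivatives, so it decays exponentially for $v>v_1$ by the bound on $\|Z\|$. Conservation of energy then shows that the total net outflow through $r=R$ is exactly $W$.

Finally we choose the horizon data. Let $b(s)$ be real, smooth and supported in $[0,1]$, with $b(1-s)=b(s)$ and $4\pi\int b^2ds=S$. Take $v_1=\varepsilon^{-2}$ and
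\begin{equation}
u_H=\varepsilon\,b(\varepsilon^2v)\,e^{i\theta(v)},\qquad
\theta'=\frac NS+\sigma\Big(\varepsilon^2v-\frac12\Big),\qquad 0\le\sigma\le\sigma_1 .
\label{data}
\end{equation}
These data have exposure $S$ and extract exactly $N$ quanta. They also have $|u_H|+|u_H'|=O(\varepsilon)$, with $\nu_H$ bounded uniformly in $\varepsilon$ and $\sigma$. The solution therefore exists for small $\varepsilon$, and it is a process. Since $\nu_H'=O(\varepsilon^2)$, Eq.~(\ref{Delta}) gives
\begin{equation}
\Delta=I\sigma^2+O(\varepsilon^2),\qquad I=4\pi\int_0^1b^2\Big(s-\frac12\Big)^2ds>0 .
\end{equation}
Given any $\Delta_*>0$, choose $\sigma_1$ with $I\sigma_1^2>\Delta_*$, and then $\varepsilon$ small. We have $\Delta<\Delta_*$ at $\sigma=0$ and $\Delta>\Delta_*$ at $\sigma=\sigma_1$. As $\Delta$ is continuous in $\sigma$, it takes the value $\Delta_*$. By Eq.~(\ref{balance}), every $W$ allowed by Eq.~(\ref{main}) occurs.

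We have proved the main result. \emph{Fix a metric (\ref{metric}), $\alpha\ne0$, $\lambda\ge0$, $V$ and $\nu_0$. A process with exposure $S>0$, extracted number $N$ and extracted energy $W$ exists if and only if Eq.~(\ref{main}) holds. For every $R>r_h$, it can be chosen to start with no field in $r\le R$, to leave no energy there, and to deliver the net energy $W$ through $r=R$.}

In particular, let $N>0$, let $\bar\omega=W/N$ be the mean energy per quantum, and allow any exposure. Then superradiant extraction is possible if and only if
\begin{equation}
0<\bar\omega<\Big(\nu_0-\frac{\alpha N}{2}\Big)\Omega_H .
\label{cond}
\end{equation}
The case $N<0$ follows by charge conjugation, $(\nu_0,N)\to(-\nu_0,-N)$. The test-field condition is the limit $\alpha N\to0$.

\section{Maximal energy extraction}
\label{sec:max}

Maximizing the right side of Eq.~(\ref{main}) over $N$, we find the least upper bound on the energy at a given exposure,
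\begin{equation}
\sup W=\frac{\Omega_H^2\nu_0^2\,S}{4+2\alpha\Omega_HS}\qquad\text{if}\quad 2+\alpha\Omega_HS>0 .
\label{Wmax}
\end{equation}
If $2+\alpha\Omega_HS<0$, the supremum is infinite. In the bosonic limit $\alpha\to0$, Eq.~(\ref{Wmax}) grows linearly with $S$. The two signs of $\alpha$ depart from this behavior in opposite ways.

For $\alpha>0$ the energy saturates, and the supremum over all processes is
\begin{equation}
W_{\max}=\frac{\Omega_H\nu_0^2}{2\alpha}.
\label{cap}
\end{equation}
It is approached by a slow extraction of $N=\nu_0/\alpha$ quanta, which is reversible in the limit in the sense of Christodoulou \cite{Christodoulou}. Each emitted quantum lowers $\nu$ by $\alpha$, and so blocks later emission in a way reminiscent of fractional exclusion \cite{Haldane}. For $\lambda=0$, Eq.~(\ref{balance}) gives $W\le W_{\max}$ at all times for every smooth partial wave. The exponential extraction by the Robin modes of Ref.~\cite{DFH} therefore cannot persist for these anyons.

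For $\alpha<0$, each emitted quantum raises $\nu$. Once the exposure exceeds $2/(|\alpha|\Omega_H)$, arbitrarily large energies can be extracted from the fixed background. This holds even for $\nu_0=0$, where the test-field flux (\ref{testflux}) is never negative.

The bound (\ref{cap}) has an extension without symmetry when $\lambda=0$ and $\alpha>0$. On the horizon, use the angle $\tilde\varphi=\varphi-\Omega_Hv$ and a gauge in which $\chi^aA_a=0$ and $A_\varphi$ starts from a constant $-a$. Expand $\sqrt{\rho_h}\,\Phi=\sum_mu_m(v)e^{im\tilde\varphi}$, and put
\begin{equation}
N_m=4\pi\int_0^{v_1}\Imm(\bar u_mu_m')\,dv,\qquad N=\sum_mN_m .
\end{equation}
The $r$ component of the gauge equation is $\chi^a\partial_aA_\varphi=2\pi\alpha\rho_hj^r$. We also have
\begin{equation}
T_{ab}\chi^a(\partial_\varphi)^b=2\Ree(\chi^a\partial_a\bar\Phi\,\partial_\varphi\Phi)-A_\varphi j^r .
\end{equation}
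Integrating over the horizon and dropping the term $T_{ab}\chi^a\chi^b\ge0$, we get
\begin{equation}
\frac{W}{\Omega_H}\le\sum_mmN_m-\frac{1}{4\pi\alpha}\Big[\oint A_\varphi^2\,d\tilde\varphi\Big]_0^{v_1}
\le\sum_m(m+a)N_m-\frac{\alpha N^2}{2}.
\end{equation}
The second step uses that the final mean of $A_\varphi$ is $\alpha N-a$, and that the mean square is at least the square of the mean.

If all $N_m\ge0$, and $N_m=0$ for $m>m_*$, it follows that $W\le\Omega_H(m_*+a)^2/2\alpha$. All these partial waves thus share a single bound. Some restriction of this kind is needed, since a real $\Phi$ carries no current and solves Eqs.~(\ref{eom}) with $A_a=0$ as a neutral field.

A bound also survives when the metric is dynamical and axisymmetric, because Eq.~(\ref{angmom}) did not use stationarity. By Einstein's equations, the Komar angular momenta $J$ of two circles differ by the flux of $T^a{}_\varphi$ between them. Hence $J-\mathcal J$ is constant for a partial wave.

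Suppose that the hole passes from a BTZ state $(M_0,J_0)$ with $J_0\ge0$ to a BTZ state $(M_1,J_1)$. Assume that $\mathcal E_0=\mathcal E_1=0$ and that the horizon radius does not decrease, as the area theorem requires. For $\alpha>0$,
\begin{equation}
J_1=J_0+\frac{\nu_1^2-\nu_0^2}{2\alpha},\qquad\text{so}\qquad
|J_1|\ge J_*\equiv\max\Big(0,\ J_0-\frac{\nu_0^2}{2\alpha}\Big).
\end{equation}
The BTZ mass is $M=r_+^2/(8G_Nl^2)+2G_NJ^2/r_+^2$. It increases with $|J|$, and it increases with $r_+$ when $r_+^2\ge4G_Nl|J|$. The initial radius $r_0$ satisfies $r_0^2\ge4G_NlJ_0\ge4G_NlJ_*$. Therefore $M_1\ge M(r_0,J_*)$, that is,
\begin{equation}
M_0-M_1\le\frac{2G_N}{r_0^2}\,(J_0^2-J_*^2).
\label{grav}
\end{equation}
Since $\Omega_H=4G_NJ_0/r_0^2$, this reduces to Eq.~(\ref{cap}) when $\nu_0^2/\alpha\ll J_0$.

\section{Experimental setup: anyons and acoustic black holes}
\label{sec:exp}

The draining bathtub flow \cite{Visser}, with unit sound speed and circulation $2\pi B>0$, has the metric (\ref{metric}) with
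\begin{equation}
f=1-\frac{r_h^2}{r^2},\qquad \rho=r,\qquad \Omega=\frac{B}{r^2}.
\end{equation}
Superresonance of ordinary waves in this flow was derived in Ref.~\cite{BM}, and rotational superradiance has been observed in a draining vortex \cite{Torres}. The shift of the threshold found in Ref.~\cite{CDB} amounts to replacing $m$ by $\nu_0$. Any charged boson in an external Aharonov--Bohm flux shows the same shift, so the shift alone does not identify anyons. If the analogue system contains the dynamical gauge field of Eq.~(\ref{lag}), then Eqs.~(\ref{main}) and (\ref{cond})--(\ref{cap}) apply with $\Omega_H=B/r_h^2$, and they give a test that does depend on $\alpha$.

Consider a wave of fixed real frequency $\omega$ and varying amplitude. On the horizon this means $\Imm(\bar u\,\partial_vu)=(\nu\Omega_H-\omega)|u|^2$. Suppose also that $\mathcal E=0$ there at all times, as for the solutions of Section \ref{sec:exist}. Equation (\ref{onH}) then becomes $\partial_v\nu=4\pi\alpha|u|^2(\omega-\nu\Omega_H)$, with solution
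\begin{equation}
\nu(v)\Omega_H-\omega=(\nu_0\Omega_H-\omega)\,e^{-\alpha\Omega_HS(v)},
\label{drift}
\end{equation}
where $S(v)$ is the exposure accumulated up to time $v$. For $\alpha>0$ the hole is driven towards the superradiant threshold from either side. For $\alpha<0$ it is driven away from it.

Since $|\partial_vu|\ge|\omega-\nu\Omega_H||u|$, Eq.~(\ref{flux}) gives $\mathcal F_E\ge\omega\,\partial_vQ$. Hence
\begin{equation}
W\le\omega N=\frac{\omega(\nu_0\Omega_H-\omega)}{\alpha\Omega_H}\big(1-e^{-\alpha\Omega_HS}\big).
\label{mono}
\end{equation}
To approach equality, use the data (\ref{data}) with $\theta'$ replaced by the right side of Eq.~(\ref{drift}). The deficit is then $O(\varepsilon^2)$. For $\alpha>0$ the best frequency is $\omega=\nu_0\Omega_H/2$, and the supremum is $\Omega_H\nu_0^2/4\alpha$. A wave of fixed frequency can thus extract just half of $W_{\max}$, and the rest requires a frequency sweep.

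These solutions are easy to describe away from the horizon. Let $u=e^{ikv}X(r;k,\nu)$ solve the linearized Eq.~(\ref{peq}) with constant $\nu$ and $E=0$, with $X$ smooth at the horizon and $X(r_h)=1$. This is the usual test-field scattering solution of frequency $\nu\Omega_H-k$, and it depends smoothly on $k$ and $\nu$. Take $p=u_H\,\partial_rX(r;\theta',\nu_H)$ and $z=0$. This satisfies $\mathcal LZ=\mathcal G[Z]$ up to a term $O(\varepsilon^2)$ supported in $[0,v_1]$. The contraction estimate (\ref{contr}) then gives
\begin{equation}
u(v,r)=u_H(v)\,X\big(r;\theta'(v),\nu_H(v)\big)+O(\varepsilon^2),
\end{equation}
uniformly in $v$ and in $r\le R$.

To leading order, an observer therefore sees ordinary scattering at frequency $\omega$, with an azimuthal number that drifts according to Eq.~(\ref{drift}). For $\alpha>0$ and $0<\omega<\nu_0\Omega_H$, the gain dies out as the number of emitted quanta approaches $(\nu_0-\omega/\Omega_H)/\alpha$. Reversing the circulation, together with the sense of the wave, reverses the sign of $\alpha$ relative to the flow and removes this limit.

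\section{Conclusion}
\label{sec:conc}

We have obtained the necessary and sufficient condition (\ref{cond}) for superradiance of a partial wave of anyons, in the nonlinear Maxwell--Chern--Simons--Higgs model on BTZ and acoustic black holes. It reduces to the condition for a neutral scalar only while $\alpha N$ is negligible. Beyond that regime, anyons with spin parallel to the rotation have the sharp energy limit $\Omega_H\nu_0^2/2\alpha$. Anyons with the opposite spin have no limit on a fixed background, and they superradiate even when $\nu_0=0$.

The analysis is classical, and it is expected to describe the quantum theory for small $|\alpha|$ and large $N$. Our extracting solutions are driven from a finite radius and are built around $\Phi=0$. We have not studied their stability, and we have not shown that the gravitational bound (\ref{grav}) is sharp. These questions, and the quantum problem at $\alpha$ of order one, remain open. In a laboratory realization, the saturation (\ref{mono}) and its disappearance under reversal of the flow would measure both the size and the sign of the statistics parameter.

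\begin{thebibliography}{99}

\bibitem{Penrose} R.~Penrose and R.~M. Floyd, Nature Phys. Sci. \textbf{229}, 177 (1971).

\bibitem{Zeldovich} Ya.~B. Zel'dovich, JETP Lett. \textbf{14}, 180 (1971).

\bibitem{Bekenstein} J.~D. Bekenstein, Phys. Rev. D \textbf{7}, 949 (1973).

\bibitem{Martellini} M.~Martellini and A.~Treves, Phys. Rev. D \textbf{15}, 3060 (1977).

\bibitem{Leinaas} J.~M. Leinaas and J.~Myrheim, Nuovo Cim. B \textbf{37}, 1 (1977).

\bibitem{Wilczek} F.~Wilczek, Phys. Rev. Lett. \textbf{49}, 957 (1982).

\bibitem{Bartolomei} H.~Bartolomei \textit{et al.}, Science \textbf{368}, 173 (2020).

\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim, and J.~Zanelli, Phys. Rev. Lett. \textbf{69}, 1849 (1992).

\bibitem{DFH} C.~Dappiaggi, H.~R.~C. Ferreira, and C.~A.~R. Herdeiro, Phys. Lett. B \textbf{778}, 146 (2018).

\bibitem{KW} S.~Konewko and E.~Winstanley, ``Charge superradiance on charged BTZ black holes,'' arXiv:2301.01169.

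\bibitem{CDB} V.~Cheriyodathillathu, S.~Das, and S.~Basak, ``Superradiance of anyons,'' arXiv:2410.01390.

\bibitem{PaulKhare} S.~K. Paul and A.~Khare, Phys. Lett. B \textbf{174}, 420 (1986).

\bibitem{JLW} R.~Jackiw, K.~Lee, and E.~J. Weinberg, Phys. Rev. D \textbf{42}, 3488 (1990).

\bibitem{Kraus} P.~Kraus, ``Lectures on black holes and the AdS$_3$/CFT$_2$ correspondence,'' arXiv:hep-th/0609074.

\bibitem{MSS} M.~Montero, G.~Shiu, and P.~Soler, JHEP \textbf{10}, 159 (2016).

\bibitem{MTZ} C.~Mart\'{\i}nez, C.~Teitelboim, and J.~Zanelli, Phys. Rev. D \textbf{61}, 104013 (2000).

\bibitem{Li} T.~Li, ``Exact boundary controllability of nodal profile for quasilinear hyperbolic systems,'' Math. Methods Appl. Sci. \textbf{33}, 2101 (2010).

\bibitem{SZ} Y.~Sarac and E.~Zuazua, ``Sidewise control of 1-d waves,'' arXiv:2101.00473.

\bibitem{KU} C.~Kehle and R.~Unger, ``Gravitational collapse to extremal black holes and the third law of black hole thermodynamics,'' arXiv:2211.15742.

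\bibitem{Christodoulou} D.~Christodoulou, Phys. Rev. Lett. \textbf{25}, 1596 (1970).

\bibitem{Haldane} F.~D.~M. Haldane, Phys. Rev. Lett. \textbf{67}, 937 (1991).

\bibitem{Visser} M.~Visser, Class. Quantum Grav. \textbf{15}, 1767 (1998).

\bibitem{BM} S.~Basak and P.~Majumdar, Class. Quantum Grav. \textbf{20}, 3907 (2003).

\bibitem{Torres} T.~Torres \textit{et al.}, Nature Phys. \textbf{13}, 833 (2017).

\end{thebibliography}
\end{document}
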